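\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\usepackage{a4wide}
\usepackage{natbib}
\bibpunct{(}{)}{,}{a}{}{,}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Exact Minimax Risk of\\ Change-Point Location Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the location of a change-point is a continuous parameter, the limit log-likelihood ratio is typically a two-sided L\'evy process. The asymptotic minimax mean squared error is then the second moment of a ratio of two exponential functionals of this process. Apart from degenerate cases, this constant was known only for Brownian motion, where it equals $16\,\zeta(3)$ (Rubin and Song, 1995). For Poisson processes, discontinuous densities and threshold models, it has been approximated by simulation. We compute it for every L\'evy likelihood ratio, as an explicit integral of the Laplace exponent. The formula comes from a product identity for the limit posterior distribution. The same identity gives all the moments of the Bayesian estimators and the limit laws of the posterior quantiles. As an application, we prove a conjecture of Dachian (2010): in the Poissonian change-point model, the asymptotic efficiency of the maximum likelihood estimator decreases strictly from $8\,\zeta(3)/13$ to $1/2$ as the relative size of the jump grows.
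\end{abstract}

\section{Introduction}

The subject of this paper is the efficiency bound in non-regular parametric estimation. In a regular model, this bound is the inverse of the Fisher information. In a change-point model, the method of \citet{IbHas81} leads to a limit likelihood ratio $Z(u)$, $u\in\RR$, and the normalized errors of the Bayesian estimators~(BEs) and of the maximum likelihood estimator~(MLE) converge respectively to
\begin{equation}
\label{zeta-eta}
\zeta=\frac{\int_\RR u\,Z(u)\dd u}{\int_\RR Z(u)\dd u}
\qquad\text{and}\qquad
\eta=\mathop{\rm argsup}_{u\in\RR}Z(u).
\end{equation}
The asymptotic minimax quadratic risk is $\Ex\zeta^2$. It is attained by the BEs, and the efficiency of the MLE is $\Ex\zeta^2/\Ex\eta^2$. So $\Ex\zeta^2$ takes the place of the inverse Fisher information, but the general theory does not say how to compute it. Three cases have received most of the attention.

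In the Brownian case (a discontinuous signal in white noise, or a change of vanishing size), we have $\ln Z(u)=W(u)-|u|/2$ with a two-sided Brownian motion $W$. The value $\Ex\eta^2=26$ is due to \citet{Ter68}. Ibragimov and Khasminskii estimated $\Ex\zeta^2$ by simulation, \citet{Gol79} expressed it through an integral of Bessel functions, and \citet{RS95} proved that it equals $16\,\zeta(3)$, where $\zeta(\cdot)$ is Riemann's function. Another proof was given by \citet{NK13}.

In the Poissonian case, $\ln Z$ is a two-sided Poisson process with drift, depending essentially on one parameter $\rho>0$, the logarithm of the ratio of the two levels. This limit occurs for a density with a jump \citep{CR56,IbHas81} and for a Poisson intensity with a jump \citep{Kut98}. By the results of \citet{AD21,AD26}, it also governs a continuous transition of the intensity, if this transition is fast enough. The law of~$\eta$ was found by \citet{MS16}; see also \citet{Mos24}. For $\Ex\zeta^2$, \citet{D10} gave the asymptotics as $\rho\to0$ and $\rho\to+\infty$, together with simulated values. From these simulations, he conjectured (in Section~4 of that paper) that the efficiency of the MLE decreases with~$\rho$, and hence always lies between $1/2$ and $8\,\zeta(3)/13$.

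Finally, in threshold regression and autoregression, $\ln Z$ is a two-sided compound Poisson process; see \citet{DN11}, \citet{CK12} and \citet{Yu12}. Here too, the risk of the BEs has been evaluated by simulation. We know of no earlier exact value of $\Ex\zeta^2$ in which $\ln Z$ has jumps, except in the degenerate situations where these jumps are infinite.

In this paper we compute $\Ex\zeta^2$ whenever $\ln Z$ is a two-sided L\'evy process, which covers the three cases at once. If $\Ex Z^s(u)=e^{-u\Phi(s)}$ for $u\geq0$, and $h(y)=1/\bigl(\Phi(\frac12+iy)\cosh\pi y\bigr)$, the answer is
\begin{equation}
\label{risk}
\Ex\zeta^2=\frac\pi2\int_\RR\Bigl(\frac14+y^2\Bigr)h^2(y)\dd y
+\frac\pi4\iint_{\RR^2}\frac{y-y'}{\sinh\pi(y-y')}\,h(y)\,h(y')\dd y\dd y'.
\end{equation}
This is one consequence of a product formula for the masses that the limit posterior distribution gives to consecutive intervals (Theorem~\ref{T-id}). We also deduce from it all the moments of $\zeta$, the limit laws of the posterior quantiles and the risk for the absolute loss. In the Brownian case, it yields a closed form for $\Ex\zeta^4$. We then use~\eqref{risk} to prove Dachian's conjecture in full (Theorem~\ref{T-eff}).

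Two known tools enter the proof of the product formula. The first is the invariance of the limit experiment under shifts, which goes back to \citet{Pit39} and was used for this problem by \citet{Gol79} and \citet{NK13}. The second is the recurrence relation for the moments of an exponential functional; see \citet*{CPY97} and the survey of \citet{BY05}. The exponential variables in Theorem~\ref{T-id} are reminiscent of the factorizations of \citet{BY01}.

Our argument needs independent increments and a continuous parameter. It does not apply to cusp singularities, to the critical case of the smooth change-point model, or to a change-point in discrete time.

\section{Statement of the problem}

Let $X=\bigl(X(t),\ t\geq0\bigr)$ be a real-valued L\'evy process, not identically zero, such that $\Ex e^{X(t)}=1$. Nothing else is assumed about $X$. Its exponent $\Phi$ is defined by
\[
\Ex e^{sX(t)}=e^{-t\Phi(s)},\qquad 0\leq\re s\leq1.
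\]
Inside this strip, $\Phi$ is analytic and $|\Phi(s)|\geq\Phi(\re s)>0$. Let $\widehat X$ be an independent L\'evy process with exponent $\Phi(1-s)$; it has the law of $-X$ under the measure with density process $e^{X(t)}$. The limit likelihood ratio is the c\`adl\`ag version of
\[
Z(u)=\begin{cases}
\exp\{X(u)\},&\text{if }u\geq0,\\
\exp\{\widehat X(-u)\},&\text{if }u\leq0.
\end{cases}
\]
In the Brownian case, $\Phi(s)=s(1-s)/2$. For a jump of a density or of an intensity between the levels $\lambda_0,\lambda_1>0$, we have $\Phi(s)=s\lambda_0+(1-s)\lambda_1-\lambda_0^s\lambda_1^{1-s}$, and several jumps give a sum of such terms. In threshold models, $\Phi(s)$ is proportional to $1-\int f_0^sf_1^{1-s}$, where $f_0$ and $f_1$ are the (equivalent) densities of an observation on the two sides of the threshold.

Both $X$ and $\widehat X$ tend to $-\infty$ at least linearly, so $A=\int_\RR Z(u)\dd u$ is almost surely finite. The \emph{limit posterior distribution\/} is
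\[
\Pi(\mathrm{d}u)=A^{-1}Z(u)\dd u.
\]
We write $F$ for its distribution function and $Q=F^{-1}$ for its quantile function. The variable~$\zeta$ in~\eqref{zeta-eta} is the mean of $\Pi$, and the median $Q(1/2)$ plays the same role for the absolute loss.

For the Poissonian case we use the normalization of \citet{D10}. For $\rho>0$, put
\[
\lambda=\frac1{e^\rho-1}\,,\qquad \mu=1+\lambda,\qquad a=1-\lambda\rho,
\]
and let $X(t)=\rho N(t)-t$, where $N$ is a Poisson process of intensity $\lambda$. Then
\begin{equation}
\label{Phi-rho}
\Phi(s)=s-\lambda\bigl(e^{\rho s}-1\bigr),
\end{equation}
and $\widehat X(t)=t-\rho\widehat N(t)$ with a Poisson process $\widehat N$ of intensity $\mu$. We denote
\[
B_\rho=\Ex\zeta^2,\qquad M_\rho=\Ex\eta^2,\qquad E_\rho=B_\rho/M_\rho.
\]

These constants have the following meaning. Suppose that we observe $n$ independent Poisson processes whose intensity passes linearly from $\lambda_0$ to $\lambda_1$ on $[\theta,\theta+\delta_n]$, where $n\delta_n\to0$, and let $\rho=|\ln(\lambda_1/\lambda_0)|$. Multiplied by $n^2(\lambda_1-\lambda_0)^2$, the mean squared error of the BEs tends to~$B_\rho$, which is also the local asymptotic minimax bound \citep[Theorems~3 and~4]{AD21}. The same quantity for the MLE tends to $M_\rho$ \citep{AD26}.

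\section{Main results}

\subsubsection*{General case}

For $u_1<\cdots<u_k$, let $\Pi_0,\ldots,\Pi_k$ be the masses given by $\Pi$ to the $k+1$ intervals into which these points cut the line, numbered from left to right. Let $e_0,e_1,\ldots$ be standard exponential variables, independent of each other and of $Z$.

\begin{theorem}
\label{T-id}
For all\/ $k\geq1$ and all\/ $s_0,\ldots,s_k>0$ with sum\/ $1$, we have
\begin{equation}
\label{product}
\Ex\int_{u_1<\cdots<u_k}\ \prod_{j=0}^k\Pi_j^{s_j}\dd u
=\frac{\prod_{j=0}^k\Gamma(1+s_j)}{\prod_{j=1}^k\Phi(s_j+\cdots+s_k)}\,.
\end{equation}
Moreover, for every non-negative Borel function\/ $f$ on the simplex,
\begin{equation}
\label{transfer}
\Ex\int_{u_1<\cdots<u_k}f(\Pi_0,\ldots,\Pi_k)\dd u
=\Ex\int_{0<t_1<\cdots<t_k}\Sigma\,
f\Bigl(\frac{e_0}\Sigma,\frac{e_1Z(t_1)}\Sigma,\ldots,\frac{e_kZ(t_k)}\Sigma\Bigr)\dd t,
\end{equation}
where\/ $\Sigma=e_0+e_1Z(t_1)+\cdots+e_kZ(t_k)$.
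\end{theorem}

The integrand on the left of~\eqref{transfer} depends on the whole trajectory of $Z$, while the one on the right depends on $k$ of its values. This is what makes the risks computable.

\begin{theorem}
\label{T-risk}
Let\/ $h(y)=1/\bigl(\Phi(\frac12+iy)\cosh\pi y\bigr)$.
\begin{itemize}
\item The quadratic risk\/ $\Ex\zeta^2$ is given by~\eqref{risk}.
\item The absolute risk is\/ $\Ex\bigl|Q(1/2)\bigr|=\frac12\int_\RR h(y)\dd y$.
\item For every\/ $k\geq1$, the moment\/ $\Ex\zeta^k$ equals the right-hand side of~\eqref{transfer} with
\[
f(x_0,\ldots,x_k)=k!\,\sum_{l=0}^kx_l\prod_{j=1}^k\bigl(\ind_{\{j>l\}}-x_0-\cdots-x_{j-1}\bigr).
\]
These moments determine the law of\/ $\zeta$.
\end{itemize}
\end{theorem}

For the posterior quantiles, the distribution function itself can be found.

\begin{theorem}
\label{T-quant}
Let\/ $0<p<1$, and put
\[
Y(t)=\frac{pZ(t)}{1-p+pZ(t)}\,,\qquad
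t^*(u)=\inf\Bigl\{t\geq0:\ \int_0^tY(v)\dd v>u\Bigr\},\qquad Y(+\infty)=0.
\]
Then\/ $\Pb\{Q(p)>u\}=\Ex\,Y\bigl(t^*(u)\bigr)$ for all\/ $u\geq0$. The probability\/ $\Pb\{Q(p)<-u\}$ is obtained by replacing\/ $(X,p)$ with\/ $(\widehat X,1-p)$.
\end{theorem}

In the Brownian case we recover the constant of \citet{RS95} and obtain the next even moment.

\begin{corollary}
\label{C-BM}
If\/ $\Phi(s)=s(1-s)/2$, then\/ $\Ex\zeta^2=16\,\zeta(3)$ and\/ $\Ex\zeta^4=1152\,\zeta(4)+2688\,\zeta(5)$.
\end{corollary}

\subsubsection*{Poissonian case}

The minimax bound $B_\rho$ is now given by~\eqref{risk} and~\eqref{Phi-rho}. This allows us to settle the conjecture of \citet{D10}.

\begin{theorem}
\label{T-eff}
The efficiency\/ $E_\rho$ of the MLE has a strictly negative derivative at every\/ $\rho>0$. It tends to\/ $8\,\zeta(3)/13$ as\/ $\rho\to0$ and to\/ $1/2$ as\/ $\rho\to+\infty$. In particular,
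\[
\frac12<E_\rho<\frac{8\,\zeta(3)}{13}\qquad\text{for all }\rho>0.
\]
\end{theorem}

Thus, whatever the two levels are, the limit mean squared error of the MLE exceeds the minimax bound by more than $35\%$ and by less than $100\%$.

\section{Proofs}

\subsubsection*{General case}

We begin with the invariance under shifts. For $v\in\RR$, put $Z_v(u)=Z(u+v)/Z(v)$. The posterior distribution built from $Z_v$ is $\Pi$ translated by $-v$, and $A(Z_v)=A/Z(v)$.

\begin{lemma}
\label{L-shift}
For every non-negative measurable functional\/ $H$, we have
\begin{equation}
\label{shift}
\Ex H(Z)=\Ex\int_\RR H(Z_v)\,\Pi(\mathrm{d}v).
\end{equation}
In particular,\/ $F(0)$ is uniformly distributed on\/ $[0,1]$.
\end{lemma}

\begin{proof}
Fix $v>0$ and work under the measure $Z(v)\cdot\Pb$. The increments of $\ln Z$ on $(-\infty,0]$, $[0,v]$ and $[v,+\infty)$ remain independent, and those on the two half-lines keep their laws. On~$[0,v]$, the process $X$ has exponent $\Phi(1+s)$, so $t\mapsto X(v-t)-X(v)$ has exponent $\Phi(1-s)$. Hence $Z_v$ has the original law of $Z$. The case $v<0$ is symmetric. Since $1/A=Z_v(-v)/A(Z_v)$, we get
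\[
\Ex\biggl[H(Z_v)\,\frac{Z(v)}A\biggr]
=\Ex\biggl[Z(v)\,H(Z_v)\,\frac{Z_v(-v)}{A(Z_v)}\biggr]
=\Ex\biggl[H(Z)\,\frac{Z(-v)}A\biggr],
\]
and integration over $v$ gives~\eqref{shift}. For $H=f\bigl(F(0)\bigr)$, the right-hand side of~\eqref{shift} is $\Ex\int f(F)\dd F=\int_0^1f(p)\dd p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-id}]
All the quantities in this proof are non-negative, so we need not know in advance that they are finite. Let $I_k(s_0,\ldots,s_k)$ be the left-hand side of~\eqref{product}, and let $A_j=A\,\Pi_j$ be the integral of $Z$ over the $j$-th interval. Applied to the functional $AH$, the identity~\eqref{shift} reads $\Ex\int H(Z_v)\dd v=\Ex[A\,H(Z)]$. We use it with $v=u_1$. As the $s_j$ sum to~$1$, we obtain
\begin{equation}
\label{anchor}
I_k(s_0,\ldots,s_k)=\Ex\int_{0=u_1<u_2<\cdots<u_k}\ \prod_{j=0}^kA_j^{s_j}\dd u_2\cdots\mathrm{d}u_k.
\end{equation}

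Put $R(u)=\int_u^{+\infty}Z(v)\dd v$ and $\mathcal F_u=\sigma\bigl(Z(v),\ v\leq u\bigr)$. For $u\geq0$, the ratio $R(u)/Z(u)$ is independent of $\mathcal F_u$ and distributed as $R(0)$. For $0<s<1$, we have
\[
R^s(0)=s\int_0^{+\infty}R^{s-1}(u)\,Z(u)\dd u.
\]
Taking expectations gives the known recurrence $\Ex R^s(0)=\frac s{\Phi(s)}\,\Ex R^{s-1}(0)$. Therefore
\begin{equation}
\label{swap}
\Ex\bigl[R^s(u)\bigm|\mathcal F_u\bigr]=\frac s{\Phi(s)}\,\Ex\bigl[R^{s-1}(u)\,Z(u)\bigm|\mathcal F_u\bigr],\qquad u\geq0.
\end{equation}

In~\eqref{anchor}, we have $A_k=R(u_k)$, and the other factors are $\mathcal F_{u_k}$-measurable. By~\eqref{swap}, we may replace $A_k^{s_k}$ with $\frac{s_k}{\Phi(s_k)}A_k^{s_k-1}Z(u_k)$. Suppose that $k\geq2$. The integral over $u_k$ can then be computed for each trajectory by the substitution $x=R(u_k)$. With $R=R(u_{k-1})$, it is
\[
\frac{s_k}{\Phi(s_k)}\int_0^R(R-x)^{s_{k-1}}x^{s_k-1}\dd x
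=\frac{\Gamma(1+s_{k-1})\,\Gamma(1+s_k)}{\Phi(s_k)\,\Gamma(1+s_{k-1}+s_k)}\,R^{s_{k-1}+s_k}.
\]
Consequently,
\[
I_k(s_0,\ldots,s_k)=\frac{\Gamma(1+s_{k-1})\,\Gamma(1+s_k)}{\Phi(s_k)\,\Gamma(1+s_{k-1}+s_k)}\,I_{k-1}(s_0,\ldots,s_{k-2},s_{k-1}+s_k).
\]
For $k=1$, the same replacement and the uniformity of $F(0)$ give
\[
I_1(s_0,s_1)=\frac{s_1}{\Phi(s_1)}\,\Ex\Bigl(\frac{A_0}{A_1}\Bigr)^{s_0}
=\frac{s_1}{\Phi(s_1)}\int_0^1\Bigl(\frac p{1-p}\Bigr)^{s_0}\dd p
=\frac{\Gamma(1+s_0)\,\Gamma(1+s_1)}{\Phi(s_1)}\,.
\]
So~\eqref{product} follows by induction.

Each side of~\eqref{transfer} is the integral of $f$ with respect to a measure on the open simplex. For $f(x)=\prod_jx_j^{s_j}$, the factor $\Sigma$ cancels, and by the independence of the increments of $X$ the right-hand side of~\eqref{transfer} equals that of~\eqref{product}. Now $\prod_jx_j^{s_j}=x_0\exp\{\sum_{j\geq1}s_j\ln(x_j/x_0)\}$. Thus the two measures, weighted by $x_0$ and written in the coordinates $\ln(x_j/x_0)$, have the same finite Laplace transform on an open subset of $\RR^k$. Hence they coincide.
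\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-risk}]
By~\eqref{shift}, \eqref{transfer} and the inequality $x_0x_k\leq\sqrt{x_0x_k}$,
\begin{equation}
\label{post-mom}
\Ex\int|u|^k\,\Pi(\mathrm{d}u)=\Ex\iint|u-v|^k\,\Pi(\mathrm{d}u)\,\Pi(\mathrm{d}v)
=2\,k!\;\Ex\int_{u_1<\cdots<u_k}\Pi_0\Pi_k\dd u\leq\frac{2\,k!}{\Phi^k(1/2)}\,.
\end{equation}
So $\Ex\int e^{c|u|}\,\Pi(\mathrm{d}u)<+\infty$ for $c<\Phi(1/2)$. It follows that $\zeta$ and $Q(p)$ have exponential moments, and their laws are determined by their moments.

By~\eqref{shift}, $\Ex\zeta^k=\Ex\int(\zeta-v)^k\,\Pi(\mathrm{d}v)$. Since $\zeta-v=\int\bigl(\ind_{\{u>v\}}-F(u)\bigr)\dd u$, we have
\[
(\zeta-v)^k=k!\int_{u_1<\cdots<u_k}\ \prod_{j=1}^k\bigl(\ind_{\{u_j>v\}}-F(u_j)\bigr)\dd u.
\]
Integrating over $v$ and applying~\eqref{transfer} proves the third assertion. The integrals converge absolutely by~\eqref{post-mom}, because $\int|\ind_{\{u>v\}}-F(u)|\dd u=\int|u-v|\,\Pi(\mathrm{d}u)$.

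In the same way,
\[
\Ex\bigl|Q(1/2)\bigr|=\Ex\int_\RR\min(\Pi_0,\Pi_1)\dd u
=\int_0^{+\infty}\Ex\min\bigl(e_0,e_1Z(t)\bigr)\dd t
=\int_0^{+\infty}\Ex\frac{Z(t)}{1+Z(t)}\dd t.
\]
The second assertion follows, since $\frac z{1+z}=\frac12\int_\RR\frac{z^{1/2+iy}}{\cosh\pi y}\dd y$ for $z>0$.

It remains to prove~\eqref{risk}. For $k=2$, the polynomial in the third assertion is $2x_0x_2$. Let $\mathcal V(\mathrm{d}x)=\int_0^{+\infty}\Pb\{X(t)\in\mathrm{d}x\}\dd t$, so that $\int e^{sx}\,\mathcal V(\mathrm{d}x)=1/\Phi(s)$ for $0<\re s<1$. Then $\Ex\zeta^2=2\iint J(x,x')\,\mathcal V(\mathrm{d}x)\,\mathcal V(\mathrm{d}x')$, where
\[
J(x,x')=\Ex\,\frac{e_0\,e_2\,e^{x+x'}}{e_0+e_1e^x+e_2e^{x+x'}}
=\int_\RR\frac1{(1+e^l)^2}\;\frac1{1+e^{l+x}}\;\frac{e^{l+x+x'}}{(1+e^{l+x+x'})^2}\dd l.
\]
Here we wrote $1/\Sigma=\int_\RR\exp\{l-\Sigma e^l\}\dd l$. Taking $l$, $l+x$ and $l+x+x'$ as variables, we find that for $0<\re s<\re s'<1$,
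\[
\iint e^{-sx-s'x'}J(x,x')\dd x\dd x'
=\frac{\pi(1-s)}{\sin\pi s}\;\frac\pi{\sin\pi(s'-s)}\;\frac{\pi s'}{\sin\pi s'}\,.
\]
This function is integrable on the lines $s=\frac12+iy$ and $s'=\frac12+\varepsilon+iy'$, where $0<\varepsilon<\frac12$. By Fourier inversion and Fubini's theorem,
\[
\Ex\zeta^2=\frac12\iint_{\RR^2}\frac{(1-s)\,s'}{\Phi(s)\sin\pi s\;\Phi(s')\sin\pi s'}\;\frac\pi{\sin\pi(s'-s)}\dd y\dd y'.
\]
The first fraction is analytic near the lines $\re s=\re s'=\frac12$ and decays exponentially along them. So we can let $\varepsilon\downarrow0$ using the Sokhotski--Plemelj formula. With $d=y'-y$, this gives
\[
\Ex\zeta^2=\frac12\iint_{\RR^2}h(y)\,h(y')\Bigl(\frac14+yy'+\frac{id}2\Bigr)
\Bigl(\pi\,\delta_0(d)+\mathrm{p.v.}\,\frac\pi{i\sinh\pi d}\Bigr)\dd y\dd y'.
\]
The Dirac mass produces the first term of~\eqref{risk}. In the principal value, the part $\frac14+yy'$ contributes nothing by antisymmetry, and the part $id/2$ produces the second term.
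\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-quant}]
Write $x_+=\max(x,0)$. By~\eqref{shift}, for $k\geq1$,
\[
\Ex\,Q(p)_+^k=\Ex\int\bigl(Q(p)-v\bigr)_+^k\,\Pi(\mathrm{d}v)
=k!\;\Ex\int_{u_1<\cdots<u_k}\Pi_0\,\ind_{\{\Pi_k>1-p\}}\dd u.
\]
We apply~\eqref{transfer}, and put $t_0=0$ and $c_j=(1-p)Z(t_j)/\bigl(pZ(t_k)\bigr)$. The integrand becomes $e_0\ind_{\{e_k>\sum_{j<k}c_je_j\}}$, and its expectation given $Z$ is $(1+c_0)^{-2}\prod_{0<j<k}(1+c_j)^{-1}$. By time reversal on $[0,t_k]$, the variables $(1+c_j)^{-1}$ are jointly distributed as $Y(t_k-t_j)$. Hence
\begin{equation}
\label{Q-mom}
\Ex\,Q(p)_+^k=k!\;\Ex\int_{0<t_1<\cdots<t_k}Y(t_1)\cdots Y(t_{k-1})\,Y^2(t_k)\dd t.
\end{equation}
We integrate over $t_1,\ldots,t_{k-1}$ and substitute $u=\int_0^{t_k}Y(v)\dd v$, which gives
\[
\int_0^{+\infty}u^{k-1}\,\Pb\{Q(p)>u\}\dd u=\int_0^{+\infty}u^{k-1}\,\Ex\,Y\bigl(t^*(u)\bigr)\dd u,\qquad k\geq1.
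\]
The function $\Pb\{Q(p)>u\}$ decays exponentially, so it is determined by these moments. Thus it equals $\Ex\,Y\bigl(t^*(u)\bigr)$ almost everywhere, and everywhere by right-continuity. The last assertion follows by the reflection $u\mapsto-u$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-BM}]
Put $r=p/(1-p)$, $m_0(r)=p$, $m_k(r)=\Ex\,Q(p)_+^k/k!$ for $k\geq1$, and $n(\mathrm{d}r)=\mathrm{d}r/\bigl(r(1+r)\bigr)$. The process $rZ(t)$ has Green function $2\min(r,v)/v^2$. So~\eqref{Q-mom} and the Markov property give
\[
m_k(r)=2\int_0^{+\infty}\min(r,v)\,m_{k-1}(v)\,n(\mathrm{d}v).
\]
The kernel is symmetric and $\mathrm{d}p=m_0\dd n$, whence $\int_0^1m_{2j}\dd p=\int m_j^2\dd n$. With $l=\ln(1+r)$ and $D(l)=\int_l^{+\infty}\frac{t\dd t}{e^t-1}$, we have $m_1=2l$, $m_2=2l^2+4rD$ and $\mathrm{d}n=\mathrm{d}l/r$. Therefore $\int m_1^2\dd n=8\,\zeta(3)$ and, integrating by parts,
\[
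\int m_2^2\dd n=\int_0^{+\infty}\Bigl(\frac{4l^4}r+16\,l^2D+16\,rD^2\Bigr)\dd l
=224\,\zeta(5)+96\,\zeta(4)-16\int_0^{+\infty}D^2\dd l.
\]
Expanding $D$ in powers of $e^{-l}$ and using two sums of \citet{Tor50}, we get
\begin{align*}
\frac12\int_0^{+\infty}D^2\dd l&=\sum_{j,k\geq1}\frac1{jk(j+k)^3}+\sum_{j,k\geq1}\frac1{j^2k^2(j+k)}\\*
&=\bigl(4\,\zeta(5)-2\,\zeta(2)\zeta(3)\bigr)+\bigl(2\,\zeta(2)\zeta(3)-3\,\zeta(5)\bigr)=\zeta(5).
\end{align*}
Let $c_k$ be the $k$-th central moment of $\Pi$, so that $\Ex\zeta^k=\Ex c_k$. By~\eqref{shift}, we have $\Ex\iint|u-v|^k\,\Pi(\mathrm{d}u)\,\Pi(\mathrm{d}v)=2\,k!\int_0^1m_k\dd p$. For $k=2$ and $k=4$, this reads
\[
\Ex c_2=16\,\zeta(3)\qquad\text{and}\qquad\Ex\bigl(c_4+3c_2^2\bigr)=2304\,\zeta(4)+4608\,\zeta(5).
\]

A second relation comes from the tilting argument that \citet{NK13} used for the variance. By \citet{Duf90}, for $|t|<1/2$, the integrals of $e^{tu}Z(u)$ over the two half-lines are distributed as $2/\gamma_{1-2t}$ and $2/\gamma_{1+2t}$, where $\gamma_b$ is a gamma variable of shape~$b$. They are independent, so with $\psi=\Gamma'/\Gamma$,
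\[
\Ex\ln\int e^{tu}\,\Pi(\mathrm{d}u)=2\psi(1)-\psi(1-2t)-\psi(1+2t).
\]
For small $t$, the first four derivatives of the random logarithm are bounded by a multiple of $\int e^{c|u|}\,\Pi(\mathrm{d}u)$ with $c<\Phi(1/2)$. Differentiating four times at $t=0$ gives $\Ex(c_4-3c_2^2)=768\,\zeta(5)$. The half-sum of the two relations is the stated value of $\Ex\zeta^4$.
\end{proof}

\subsubsection*{Poissonian case}

We treat the ranges $\rho\leq5$ and $\rho\geq5$ separately. In the first range we use the variable $\tau=\tanh(\rho/4)=2\Phi(1/2)$. We put $\epsilon=1-\tau^2$ and $\tau_0=\tanh(5/4)=0.84828\ldots$, and note that
\[
\lambda=\frac{(1-\tau)^2}{4\tau}\,,\qquad\mu=\frac{(1+\tau)^2}{4\tau}\,,\qquad\frac{\mathrm{d}\tau}{\mathrm{d}\rho}=\frac\epsilon4\,,\qquad\tau_0^2<0.72.
\]
A tilde denotes multiplication by $\tau^2$, as in $\wt B=\tau^2B_\rho$, and a prime on a function of $\tau$ denotes its derivative in $\tau$. All the decimal constants below are rounded values of explicit elementary expressions. Theorem~\ref{T-eff} will follow from four lemmas. The first one concerns the known law of $\eta$, and we prove it for completeness.

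\begin{lemma}
\label{L-M}
We have\/ $M_\rho=T+U+V$, where
\[
T=\frac{\lambda^2\rho^4}{a^4}+\frac{\lambda\rho^3}{3a^3}\,,\qquad U=\frac{2\mu}a\,,\qquad V=2\lambda\mu\bigl(1+\rho(\lambda+\mu)\bigr).
\]
\end{lemma}

\begin{lemma}
\label{L-Bsmall}
We have\/ $\wt B(0+)=\zeta(3)$, and\/ $\wt B'\leq-\tau/10$ for\/ $0<\tau\leq\tau_0$.
\end{lemma}

\begin{lemma}
\label{L-Msmall}
We have\/ $\wt M(0+)=13/8$, and\/ $\wt M'\geq-\tau/8$ for\/ $0<\tau\leq\tau_0$.
\end{lemma}

\begin{lemma}
\label{L-large}
We have\/ $\partial_\rho B_\rho<\frac23\,\partial_\rho M_\rho<0$ for\/ $\rho\geq5$, and\/ $B_\rho\to1$ as\/ $\rho\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T-eff}]
For $\tau\leq\tau_0$, Lemmas~\ref{L-Bsmall} and~\ref{L-Msmall} give $\wt B\leq\zeta(3)-\tau^2/20$ and $\wt M\geq13/8-\tau^2/16$. Hence $E_\rho<3/4$, and
\[
\wt M\,\partial_\tau E_\rho=\wt B'-E_\rho\wt M'\leq-\frac\tau{10}+\frac{3\tau}{32}<0.
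\]
By Lemma~\ref{L-M}, $M_5=2.5136\ldots$, so $\wt M(\tau_0)>1.8$, while $\wt B(\tau_0)<1.2$. Thus $B_\rho-\frac23M_\rho$ is negative at $\rho=5$, and by Lemma~\ref{L-large} it remains negative for $\rho\geq5$. In this range,
\[
M_\rho\,\partial_\rho E_\rho=\partial_\rho B_\rho-E_\rho\,\partial_\rho M_\rho<\Bigl(\frac23-E_\rho\Bigr)\partial_\rho M_\rho<0.
\]
The two limits, already found by \citet{D10}, follow from the lemmas, since $M_\rho\to2$ as $\rho\to+\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-M}]
Let $\Psi(x)=x-\lambda(1-e^{-\rho x})$, and let $r=r(q)\geq0$ solve $\Psi(r)=q$. The processes $-X$ and $\widehat X$ have no positive jumps, and their Laplace exponents are $\Psi(x)$ and $\Psi(x-1)$. Let $S$ and $\widehat S$ be the suprema of $X$ and $\widehat X$, and let $\eta_+$ and $\eta_-$ be their locations. The Wiener--Hopf factorization \citep[Section~VII.1]{Ber96} states that
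\[
\Ex e^{-q\eta_+-xS}=a\,\frac{r-x}{q-\Psi(x)}\qquad\text{and}\qquad\Ex e^{-q\eta_--x\widehat S}=\frac1{1+r+x}\,.
\]
The second formula means that $\Ex\bigl[e^{-q\eta_-};\,\widehat S\in\mathrm{d}x\bigr]=e^{-(1+r)x}\dd x$. As $|\eta|=\eta_+$ if $S>\widehat S$ and $|\eta|=\eta_-$ if $S<\widehat S$, we obtain
\[
\Ex e^{-q|\eta|}=\Ex\bigl[e^{-q\eta_+}(1-e^{-S})\bigr]+\frac{\Ex e^{-(1+r)S}}{1+r}
=a\biggl(\frac rq-\frac{1-r}{\Psi(1)-q}+\frac1{\Psi(1+r)}\biggr).
\]
The moment $M_\rho$ is twice the coefficient of $q^2$. To find it, we insert
\begin{gather*}
r=\frac qa-\frac{\lambda\rho^2}{2a^3}\,q^2+\frac{3\lambda^2\rho^4+a\lambda\rho^3}{6a^5}\,q^3+O(q^4),\\
\mu\,\Psi(1+r)=1+(1+\lambda a)\,r+\frac{\lambda^2\rho^2}2\,r^2+O(r^3).
\end{gather*}
The result is $M_\rho=T-2a\mu^3+2\mu^2+2\mu(1+\lambda a)^2/a$, which equals $T+U+V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-Bsmall}]
We differentiate~\eqref{risk} and bound the integrand by a polynomial.

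\smallskip\noindent\emph{Step 1: the quadratic form.}
Put $z=2y$, $s=\frac12+iy$ and $g(z)=s(1-s)/\Phi(s)$. Formula~\eqref{risk} says that $B_\rho=\cB(g,g)$ for a symmetric bilinear form $\cB$, which we write as
\[
\cB(f_1,f_2)=\int_\RR\bigl(w_1f_1+w_2\langle f_1\rangle\bigr)f_2\dd\nu,\qquad
\nu(\mathrm{d}z)=\frac{\pi\dd z}{4\cosh^2(\pi z/2)}\,,\qquad w_1=\frac4{1+z^2}\,.
\]
Here $\langle f\rangle(z)$ is the average of $f(2y')$ with respect to the weight
\[
\chi(y,y')=\frac{y-y'}{\sinh\pi(y-y')}\cdot\frac1{(\frac14+y'^2)\cosh\pi y'}\,,
\qquad\text{and}\qquad
w_2=\frac{\cosh\pi y}{2s(1-s)}\int_\RR\chi(y,y')\dd y'.
\]
To compute $w_2$, we use
\[
\frac{\cosh\pi y}{\sinh\pi(y-y')\,\cosh\pi y'}=\coth\pi(y-y')+\tanh\pi y'
\]
and sum the residues. This gives $s(1-s)\,w_2=1-sH_s-(1-s)H_{1-s}$, where $H_s=\sum_{n\geq1}\bigl(\frac1n-\frac1{n+s}\bigr)$. Hence
\begin{equation}
\label{w2}
w_2=2\re\sum_{n\geq1}\frac1{(n+1)(n+s)}\leq\sum_{n\geq1}\frac4{(n+1)(2n+1)}=8\ln2-4<1.55.
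\end{equation}
The first factor of $\chi$ decreases in $|y-y'|$, and the second one decreases in $|y'|$. Let $z>0$. Pairing $y'$ with $-y'$ shows that $\langle f\rangle(z)\geq0$ if $f$ is odd and non-negative on $\RR_+$. Pairing $y'$ with $2y-y'$ shows that $\langle f\rangle(z)\leq z$ if $f$ is the identity.

\smallskip\noindent\emph{Step 2: a phase variable.}
Put $G=2\tau g$, so that $\wt B=\frac14\cB(G,G)$. Let $u=\tau z$, $v=\rho z/4$, and
\[
\Omega=\tau^2\cos v+u\sin v+i\,(\sin v-u\cos v).
\]
From~\eqref{Phi-rho}, $4\tau\Phi(s)=1+\tau^2+2iu-\epsilon e^{2iv}=2e^{iv}\,\overline\Omega$. In particular $\Omega\neq0$. For fixed $z$, let $\omega$ be the argument of $\Omega$ which is continuous in $\tau$ and tends to $0$ as $\tau\to0$. Since
\[
G\,\overline\Omega=(\tau^2+u^2)\,e^{-iv}=(1-iu)\,\overline\Omega+i\epsilon\operatorname{Im}\Omega,
\]
we have
\begin{equation}
\label{alpha-gamma}
G=\alpha-i\gamma,\qquad\alpha=1-\epsilon\sin^2\omega,\qquad\gamma=u-\epsilon\sin\omega\cos\omega.
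\end{equation}
Thus $|G|\leq2+|z|$, and $G\to1$ as $\tau\to0$. The Brownian case corresponds to $g\equiv2$, so $\cB(1,1)=4\,\zeta(3)$ and $\wt B(0+)=\zeta(3)$.

Next, $\partial_\rho\lambda=-\lambda\mu$ and~\eqref{Phi-rho} give $\partial_\rho\Phi=s(1-s)+(s-\mu)\Phi$. This is equivalent to $\tau\epsilon\,G'=2G(1-iu-G)$, and substituting~\eqref{alpha-gamma} we obtain
\begin{equation}
\label{phase}
\tau\omega'=\frac u\epsilon-\sin2\omega.
\end{equation}
We also obtain $\frac\tau2\,G'=R-iI$, where
\[
R=\alpha\sin^2\omega-\gamma\sin\omega\cos\omega,\qquad I=\gamma\sin^2\omega+\alpha\sin\omega\cos\omega.
\]
These functions grow at most linearly in $z$, so we may differentiate under the integral:
\begin{equation}
\label{Delta}
\tau\wt B'=\int_\RR\Delta\dd\nu,\qquad
\Delta=w_1\,(\alpha R-\gamma I)+w_2\,\bigl(\langle\alpha\rangle R-\langle\gamma\rangle I\bigr).
\end{equation}
The function $\Delta$ is even. From now on, $z>0$ and $\tau\leq\tau_0$.

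\smallskip\noindent\emph{Step 3: bounds on the phase.}
Put
\[
k=\frac{\artanh\tau-\tau}{\tau^3}=\sum_{j\geq0}\frac{\tau^{2j}}{2j+3}\,,\qquad x=ku,\qquad\sigma=|\sin\omega|,\qquad c=|\cos\omega|,\qquad\kappa=\sqrt{9/8}.
\]
Then $\tau x'=u/\epsilon-2x$, $\epsilon k\leq1/3$ and $k\leq k(\tau_0)=0.6581\ldots$ For small $\tau$, we have $\tan v>u$ and so $\omega>0$. By~\eqref{phase}, $\omega$ cannot return to $0$. Since $\bigl(\tau^2(\omega-x)\bigr)'=\tau(2\omega-\sin2\omega)\geq0$, we get $\omega\geq x$. Further, wherever $\sigma>\kappa x$, equation~\eqref{phase} and $x\leq u/(3\epsilon)$ give
\[
\tau(\sigma-\kappa x)'\leq\frac{(c-\kappa)\,u}\epsilon+2\kappa x(1-c^2)\leq\frac u\epsilon\Bigl(c-\frac{\kappa(1+2c^2)}3\Bigr)\leq0.
\]
Hence $\sigma\leq\kappa x$ for all $\tau$. If $\kappa x<1$, then $\omega$ has not yet reached $\pi/2$. In this case $\sigma\geq\sin x\geq x\sqrt{1-\kappa^2x^2}$ and $c\geq\sqrt{1-\kappa^2x^2}$. So, in all cases,
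\begin{equation}
\label{sigma}
\sigma\leq\kappa x\qquad\text{and}\qquad\sigma c\geq x\,(1-\kappa^2x^2).
\end{equation}

Let $m=1-\kappa\epsilon k$, so that $m\geq1-\kappa/3>0.646$. The power series $(1.2+\kappa\epsilon)k$ has non-negative coefficients and equals $0.985\ldots$ at $\tau_0$, so we also have $m\geq1.2\,k$. By~\eqref{alpha-gamma} and~\eqref{sigma}, $mu\leq\gamma\leq1.36\,u$. Together with Step~1, this yields
\begin{equation}
\label{gamma}
\gamma\geq\sigma,\qquad\gamma^2\geq0.39\,u^2,\qquad0\leq\langle\gamma\rangle\leq1.36\,u,\qquad0\leq\langle\alpha\rangle\leq1.
\end{equation}

\smallskip\noindent\emph{Step 4: the points where\/ $\sin\omega\cos\omega\geq0$.}
Here $I\geq0$. Since $\gamma\geq\sigma$ and $\alpha=\tau^2+\epsilon c^2$, we have $R\leq\sigma^2(\alpha-c)\leq\tau^2\sigma^2(1-c)$. By~\eqref{w2}, $w_2/w_1\leq0.39\,(1+z^2)$. Using~\eqref{gamma}, we get
\begin{align*}
\Delta/w_1&\leq(1.39\,\tau^2+0.39\,u^2)\,\sigma^2(1-c)-\gamma^2\sigma^2-\alpha\gamma\sigma c\\*
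&\leq1.39\,\tau^2\sigma^2(1-c)-\gamma\sigma c\,(\gamma\sigma+\alpha)
\leq1.39\,\tau^2\sigma^4-\gamma\sigma c.
\end{align*}
By~\eqref{sigma}, it follows that $\Delta\leq w_1P$, where
\[
P=1.76\,\tau^2x^4-mux\,(1-\kappa^2x^2).
\]

\smallskip\noindent\emph{Step 5: the points where\/ $\sin\omega\cos\omega<0$.}
We first show that $u>1.8$ at these points. If $u\leq1.8$, then $v\leq1.474\,u\leq2.66$. For $v\leq\pi/2$, clearly $\re\Omega>0$. For $\pi/2\leq v\leq2.66$, we have $v\sin v\geq1.23$ by concavity, so $u\sin v>0.83>\tau^2$, and again $\re\Omega>0$. The same holds for all smaller $\tau$, and therefore $0<\omega<\pi/2$.

So at the points under consideration $u>1.8$, $z>2.12$ and $w_1\leq0.73$. We also have $\gamma\geq u$, and
\begin{gather*}
\alpha R-\gamma I=\alpha^2-(\alpha\cos\omega+\gamma\sin\omega)^2\leq1,\qquad I\geq-\frac1{4\gamma}\geq-\frac1{4u}\,,\\
R=\sin^2\omega\,(1+\epsilon\cos2\omega)-u\sin\omega\cos\omega\leq1+\frac u2\,.
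\end{gather*}
As $-P\leq0.66\,u^2$, we conclude that
\[
\Delta-w_1P\leq0.73+1.55\Bigl(1.34+\frac u2\Bigr)+0.49\,u^2\leq1.8\,u^2.
\]

\smallskip\noindent\emph{Step 6: integration.}
The classical values $\int z^2\dd\nu=1/3$ and $\int w_1\dd\nu=\pi^2/3$ give
\[
\int z^2w_1\dd\nu=4-\frac{\pi^2}3=0.7101\ldots,\qquad\int z^4w_1\dd\nu=\frac{\pi^2-8}3=0.6232\ldots
\]
Moreover, $\int_{|z|>2.12}z^2\dd\nu\leq2\pi\int_{2.12}^{+\infty}z^2e^{-\pi z}\dd z<0.016$. Put $\xi=k^2\tau^2\leq0.312$. By~\eqref{Delta} and Steps~4 and~5,
\[
-\wt B'/\tau\geq km\,(0.71-0.702\,\xi)-1.1\,\xi^2-0.03.
\]
Comparing coefficients shows that $k\geq\frac13+\frac35k\tau^2\geq\frac13+0.9\,\xi$, so $km\geq0.215+0.58\,\xi$. Also $km\geq1.2\,k^2\geq\frac53\,\xi$. We use the first bound for $0\leq\xi\leq0.2$ and the second for $0.2\leq\xi\leq0.312$. Each time, the resulting lower bound is a concave quadratic in $\xi$ which exceeds $0.11$ at both ends of the interval. The lemma is proved.
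\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-Msmall}]
We bound the derivatives of $\wt V$, $\wt U$ and $\wt T$ in turn. The expressions below also show that $\wt M(0+)=\frac38+\frac14+1=\frac{13}8$.

First,
\[
\wt V=\frac{\epsilon^2}8\Bigl(1+2(1+\tau^2)\frac{\artanh\tau}\tau\Bigr)
=\frac38-\frac5{12}\,\tau^2-\frac{19}{120}\,\tau^4+\frac{16}{105}\,\tau^6+\cdots
\]
For $j\geq3$, the coefficient of $\tau^{2j}$ is $\frac14\bigl(\frac1{2j+1}-\frac1{2j-1}-\frac1{2j-3}+\frac1{2j-5}\bigr)$, which is positive by convexity. Hence
\begin{equation}
\label{V}
\wt V'\geq-\frac56\,\tau-\frac{19}{30}\,\tau^3+\frac{32}{35}\,\tau^5.
\end{equation}

Next, $\wt U=(1+\tau)^2\,b/4$, where $b=2\tau/a$. From $\partial_\rho a=1-\mu a$, we get $\frac{\tau\epsilon}2\,b'=b\,(1+\tau-b)$. Put $b_0=1+\frac23\tau+\frac19\tau^2+\frac19\tau^3$ and $w=b-b_0$. Then $w=\tau^3/135+O(\tau^4)$ is analytic at $0$, and
\[
\frac{\tau\epsilon}2\,w'=H-w\,(w+2b_0-1-\tau),\qquad
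H=\frac{\tau^3}{54}+\frac{5\tau^4}{81}+\frac{23\tau^5}{162}-\frac{\tau^6}{81}\,.
\]
Suppose that $w'$ has a first zero in $(0,1)$. At this point $0<w\leq H$. Since $H'\geq3H$ and $2b_0'-1<3$, we get $\frac{\tau\epsilon}2\,w''=H'-w\,(2b_0'-1)>0$, which is impossible at a first zero. So $w$ and $w'$ are positive, and
\begin{equation}
\label{U}
\wt U'\geq\frac14\bigl((1+\tau)^2\,b_0\bigr)'=\frac23+\frac{11}9\,\tau+\frac34\,\tau^2+\frac13\,\tau^3+\frac5{36}\,\tau^4.
\end{equation}

Finally, $\wt T=(1-\tau)^4q^4+\frac23\,\tau(1-\tau)^2q^3$, where
\[
q=\frac\rho{2a}=\frac1{1-L}\,,\qquad L=\frac{1+\tau^2}{2\tau}-\frac1{2\artanh\tau}\,.
\]
By a theorem of \citet{Kal28}, if a power series has positive log-convex coefficients, then all the non-constant coefficients of its reciprocal are non-positive. We apply it to $\sum_jt^j/(2j+1)$ with $t=\tau^2$. It shows that $L=\frac23\tau+\delta$, where $\delta$ is a power series with non-negative coefficients starting at $\tau^3$. In particular, $\delta'\geq3\delta/\tau$. Put
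\[
p=\frac3{3-2\tau}\,,\qquad y=(1-\tau)\,p=\frac{3-p}2\,,\qquad r=\frac qp=\frac1{1-p\delta}\,.
\]
On $(0,\tau_0]$, the function $y$ decreases from $1$ to $0.3491\ldots$, and $r$ increases from $1$ to $1.1243\ldots<9/8$. Using $q'=q^2L'$, we find
\[
-\wt T'=p^2y\,r^3\Bigl\{N\,(1-ryL')-\frac23\Bigr\},\qquad
N=\frac{4ry^2-6y+6}p\geq2-\frac{2y(1-2y)}{3-2y}\,.
\]
The bound on $\delta'$ gives $ryL'\geq\frac23y+(r-1)\,y\bigl(\frac23+\frac1{1-y}\bigr)$. As $1-\frac23y=p/3$, the expression in braces is at most $C-(r-1)D$, where
\[
C=\frac{4y^2-6y+4}3\,,\qquad D=Ny\Bigl(\frac23+\frac1{1-y}\Bigr)-\frac43\,y^2.
\]
If $\tau\leq3/4$, then $y\geq1/2$, $N\geq2$ and $C\leq2/3$. So $D\geq4y\geq3C$, and
\[
r^3\bigl(C-(r-1)D\bigr)\leq C\,r^3(4-3r)\leq C.
\]
If $3/4<\tau\leq\tau_0$, then $0.349\leq y\leq1/2$, $N\geq15/8$ and $C\leq0.8$. So $D\geq y\,(4.125-\frac43y)\geq1.2\geq\frac32C$, and since $r\leq9/8$,
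\[
r^3\bigl(C-(r-1)D\bigr)\leq C\,r^3\,\frac{5-3r}2\leq1.16\,C.
\]
With $v=1/p\geq0.43$, we have the identity
\[
\frac23+\frac49\,\tau+\frac23\,\tau^2-p^2yC=\frac{2\tau^2}{27v^5}\Bigl((1-2v)^2+v^4(9v-4)\Bigr).
\]
Its right-hand side is non-negative. This is clear for $v\geq4/9$, and otherwise $(1-2v)^2\geq1/81>v^4(4-9v)$. Therefore
\begin{equation}
\label{T}
-\wt T'\leq\bigl(1+0.16\cdot\ind_{\{\tau>3/4\}}\bigr)\Bigl(\frac23+\frac49\,\tau+\frac23\,\tau^2\Bigr).
\end{equation}

Combining~\eqref{V}, \eqref{U} and~\eqref{T}, we obtain
\[
\frac{\wt M'}\tau\geq-\frac1{18}+\tau\Bigl(\frac1{12}-\frac3{10}\,\tau+\frac5{36}\,\tau^2+\frac{32}{35}\,\tau^3\Bigr)
-0.16\Bigl(\frac2{3\tau}+\frac49+\frac{2\tau}3\Bigr)\ind_{\{\tau>3/4\}}.
\]
The second term is positive, because $\frac3{10}\tau-\frac{32}{35}\tau^3<0.07$. For $\tau>3/4$, it exceeds $0.24$, while the last term is at least $-0.3$. In both cases the sum is at least $-1/8$.
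\end{proof}

\begin{proof}[Proof of Lemma~\ref{L-large}]
Let $\mathcal W$ be the sum of all the convolution powers, including the zeroth, of the measure $\lambda\,\ind_{[0,\rho]}(x)\dd x$. By~\eqref{Phi-rho}, $s/\Phi(s)=\int e^{sx}\,\mathcal W(\mathrm{d}x)$ for $\re s<1$. Let $S_1,S_2,S_3$ be independent variables with law $a\mathcal W$. Then
\[
m=\Ex S_1=\frac{\rho^2}{2(e^\rho-1-\rho)}\,,\qquad\Ex S_1^2=2m^2+\frac23\,\rho m,
\]
and $m\leq0.088$ for $\rho\geq5$.

We insert this representation of $1/\Phi$ in~\eqref{risk}. With $s=\frac12+iy$ and a standard logistic variable $\Lambda$, we have
\[
\frac\pi2\int_\RR\frac{e^{sx}\dd y}{\cosh^2\pi y}=\frac x{1-e^{-x}}\,,\qquad
\frac12\int_\RR\frac{e^{sx}\dd y}{s\cosh\pi y}=\ln(1+e^x),\qquad
\frac{\pi y}{\sinh\pi y}=\Ex e^{iy\Lambda}.
\]
It follows that $B_\rho=\iint K\dd\mathcal W\dd\mathcal W$, with the symmetric kernel $K(x,x')=K_1(x+x')+K_2(x,x')$ given by
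\begin{gather*}
K_1(x)=\frac{x^2}2-x+\frac{\pi^2}3-\varrho(x),\qquad\varrho(x)=\frac x{e^x-1}+\int_x^{+\infty}\frac{t\dd t}{e^t-1}\,,\\
K_2(x,x')=\Ex\bigl[\ln(1+e^{x+\Lambda})\,\ln(1+e^{x'-\Lambda})\bigr].
\end{gather*}
As $\rho\to+\infty$, we have $a\to1$ and $\Ex S_1^2\to0$. Since $K$ is continuous and grows at most quadratically, $B_\rho\to K(0,0)=\bigl(\zeta(2)-1\bigr)+\bigl(2-\zeta(2)\bigr)=1$.

For a smooth function $f$ of $x$, define
\[
\cA[f]=\int_0^\rho f(x)\dd x-(1-e^{-\rho})f(\rho)=\int_0^\rho(1-e^{-x})\bigl(f(x)-\partial_xf(x)\bigr)\dd x.
\]
Then $\partial_\rho(s/\Phi)=-\lambda\mu\,(s/\Phi)^2\,\cA[e^{sx}]$. Differentiating~\eqref{risk}, we therefore get
\begin{equation}
\label{dB}
-\partial_\rho B_\rho=\frac{2\lambda\mu}{a^3}\;\Ex\,\cA\bigl[K(x+S_1+S_2,S_3)\bigr].
\end{equation}
The term $T$ of Lemma~\ref{L-M} is the integral of $\frac12(x+x')^2+xx'$ with respect to $\mathcal W\otimes\mathcal W$, so it is differentiated in the same way. Moreover, for $\rho\geq5$,
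\[
-\partial_\rho(U+V)=2\lambda\mu\rho\,\bigl(a^{-2}+1+6\lambda\mu\bigr)\leq\frac{2\lambda\mu}{a^3}\cdot2\rho,
\]
because $a^3(1+6\lambda\mu)\leq(1-5\lambda)^3(1+7\lambda)\leq1$. As $\cA[1]$, $\cA[x]$ and $\cA[x^2]$ are positive for $\rho\geq5$, we have
\begin{equation}
\label{dM}
0<-\partial_\rho M_\rho\leq\frac{2\lambda\mu}{a^3}\biggl(\cA\Bigl[\frac{x^2}2+4mx+8m^2+\rho m\Bigr]+2\rho\biggr).
\end{equation}

We now bound the expectation in~\eqref{dB} from below. The polynomial part of $K_1$ contributes
\[
\cA\Bigl[\frac{x^2}2+(3m-1)\,x+6m^2+(\rho-3)\,m+\frac{\pi^2}3\Bigr].
\]
The function $\varrho$ is positive, so $-\varrho$ contributes at least $-\int_0^{+\infty}\varrho(x)\dd x=-\zeta(2)-2\,\zeta(3)>-4.05$. For $K_2$, we use
\[
\ln(1+e^t)-\frac{e^t}{1+e^t}\geq(t-1)_+,\qquad\Ex\ln(1+e^{-\Lambda})=1,\qquad\Ex\bigl[\Lambda\ln(1+e^{-\Lambda})\bigr]=-\zeta(2).
\]
By Jensen's inequality, for $x'\geq0$,
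\[
(K_2-\partial_xK_2)(x,x')\geq\Ex\bigl[(x+\Lambda-1)_+\ln(1+e^{-\Lambda})\bigr]\geq(x-2.645)_+.
\]
By the second expression for $\cA$, the kernel $K_2$ thus contributes at least $\frac12(\rho-2.645)^2-0.072$.

Subtracting two thirds of~\eqref{dM} from~\eqref{dB}, we see that $\frac{a^3}{2\lambda\mu}\bigl(\frac23\,\partial_\rho M_\rho-\partial_\rho B_\rho\bigr)$ is at least
\[
\cA\Bigl[\frac{x^2}6-x+\frac{\pi^2}3\Bigr]+m\,\cA\Bigl[\frac{x+\rho-9}3\Bigr]+\frac{(\rho-2.645)^2}2-\frac43\,\rho-4.122.
\]
Both functions in brackets are positive at $x=\rho$, so $\cA[f]\geq\int_0^\rho f(x)\dd x-f(\rho)$ for each of them. In particular, the second term is at least $m\bigl(\frac12\rho^2-\frac{11}3\rho+3\bigr)\geq-\frac{17}6\,m>-0.25$. The whole expression is therefore at least
\[
\frac{\rho^3}{18}-\frac23\,\rho^2-\frac\rho3+\frac{\pi^2}3\,(\rho-1)+\frac{(\rho-2.645)^2}2-4.372.
\]
This polynomial equals $0.17\ldots$ at $\rho=5$, and its derivative exceeds $\rho^2/6-\rho/3>0$ for $\rho\geq5$. The lemma is proved, and with it Theorem~\ref{T-eff}.
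\end{proof}

\end{document}
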